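\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A short proof of the rigidity of equatorial hemispheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Wu proved that a compact hypersurface of $\Sp^{n+1}$ with scalar curvature $R\ge n(n-1)$ is part of an equatorial hemisphere if it is tangent to that hemisphere along its boundary, from the enclosed side. We give a short proof based on the Poincar\'e lemma and the Hopf boundary point lemma. It needs neither level set inequalities nor Sard's theorem, and it lowers the required interior regularity from $C^{n+1}$ to $C^3$.
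\end{abstract}
\maketitle

\section{Introduction}

The scalar curvature $R$, mean curvature $H$ and shape operator $A$ of a hypersurface in the unit sphere $\Sp^{n+1}$ are related by the Gauss equation
\[
R-n(n-1)=H^2-|A|^2 .
\]
If $R>n(n-1)$, then $H$ never vanishes, and the operator of S.~Y.~Cheng and S.~T.~Yau~\cite{CY} is elliptic. If only $R\ge n(n-1)$, then $H$ can change sign across points where $A=0$. This is the main obstacle to using the maximum principle.

The weak inequality is the one that appears in Min-Oo's problem, which asks whether the hemisphere is determined by its boundary geometry among compact manifolds with $R\ge n(n-1)$. S.~Brendle, F.~Marques and A.~Neves~\cite{BMN} showed that it is not when $n\ge3$. Positive answers were given by F.~Hang and X.~Wang~\cite{HaW06,HaW09} for conformal metrics and under a Ricci curvature bound, and by L.-H.~Huang and D.~Wu~\cite{HW10} for hypersurfaces of Euclidean and hyperbolic space.

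For hypersurfaces of the sphere, Huang and Wu~\cite[Theorems 1 and 2]{HW} proved the following two theorems with $C^{n+1}$ in place of $C^3$. We write $\Sp^n$ for a great $n$-sphere in $\Sp^{n+1}$ and $\Sp^n_+$ for a closed hemisphere of it. As in Min-Oo's problem, $M$ is understood to be compact (see Remark~\ref{re:compact}).

\begin{thm}\label{th:minoo}
Let $n\ge2$, and let $M\subset\Sp^{n+1}$ be a compact, connected, embedded hypersurface with nonempty boundary, of class $C^3$ in the interior and $C^1$ up to the boundary. Assume that
\begin{enumerate}
\item $R\ge n(n-1)$;
\item $\p M$ is a great $(n-1)$-sphere, along which $M$ is tangent to $\Sp^n$.
\end{enumerate}
Then $M$ is a hemisphere of $\Sp^n$.
\end{thm}

This is a special case of the main theorem, whose boundary condition is spelled out in Definition~\ref{de:tangent}.

\begin{thm}\label{th:main}
Let $n\ge2$, and let $M\subset\Sp^{n+1}$ be a compact, connected, embedded hypersurface with nonempty boundary, of class $C^3$ in the interior and $C^1$ up to the boundary. Assume that
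\begin{enumerate}
\item $R\ge n(n-1)$;
\item $\p M\subset \Sp^n_+$, and $M$ is tangent to $\Sp^n_+$ at $\p M$ from the region enclosed by $\p M$.
\end{enumerate}
Then $M\subset\Sp^n_+$.
\end{thm}

As in \cite{HW}, no smoothness of $\p M$ is required, and the curvature of $M$ may be unbounded near $\p M$. We do not settle the question raised there of whether $C^2$ regularity is enough.

We deduce Theorem~\ref{th:main} from a Euclidean statement about the cone over $M$. Throughout, \emph{homogeneous} means positively homogeneous of degree one.

\begin{thm}\label{th:cone}
Let $n\ge2$ and $0<c<1$, and put
\[
X=\{x=(x_0,\dots,x_n)\in\R^{n+1}: x_0<c|x|\}.
\]
Let $u\in C^1(X)$ be homogeneous and vanish where $x_0\le0$. Assume that, over the open set $W=\{Du\ne0\}$, the function $u$ is $C^3$ and its graph in $\R^{n+2}$ has nonnegative scalar curvature. Then $u\equiv0$.
\end{thm}

The proof in \cite{HW} works in stereographic coordinates. It rests on an inequality for the mean curvature of level sets in conformally product spaces, combined with a barrier argument. Changes in the sign of $H$ are handled by a lemma of Sacksteder~\cite{S}, which needs Sard's theorem, and by a Mayer--Vietoris argument. We make two simplifications. First, we restrict $u$ to hyperplanes through the origin. There the curvature condition becomes a linear elliptic inequality with no lower order terms (Lemma~\ref{le:trace}), so that Hopf's lemma applies directly. Second, one application of the Poincar\'e lemma (Lemma~\ref{le:poincare}) does the work of both Sard's theorem and the Mayer--Vietoris argument. This is also the reason for the gain in regularity.

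Three ideas are retained from Huang and Wu~\cite{HW13,HW}: flattening the graph outside one component of $\{H\neq0\}$, applying Hopf's lemma at a rough boundary, and advancing from $\p M$ by continuity. Lemma~\ref{le:poincare} uses the fact that a Lipschitz tensor can be cut off along its zero set without creating a boundary term. M.~Ghomi~\cite{G} recently applied this device to the Newton tensor $HI-A$, in order to extend the mean convexity theorem of \cite{HW13} for closed hypersurfaces to Riemannian manifolds. Passing from the sphere to Euclidean space by central projection is classical, see \cite{dCW}. Slicing by great spheres is used for a different hemisphere problem in \cite{GLZ}. None of the results of these papers is needed below.

Section~\ref{se:graphs} contains the elliptic inequality and the flattening construction. The three theorems are proved in Section~\ref{se:rigidity}.

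\section{Graphs with nonnegative scalar curvature}\label{se:graphs}

\subsection{Restriction to hyperplanes}
The graph of a function $u$ on an open subset of $\R^{n+1}$ has metric $g=\sum dx_i^2+du^2$ and second fundamental form $(1+|Du|^2)^{-1/2}D^2u$. By the Gauss equation, its scalar curvature is nonnegative exactly when
\begin{equation}\label{eq:gauss}
|D^2u|_g\le|\tr_gD^2u| .
\end{equation}
For a hyperplane $P\subset\R^{n+1}$ through the origin, let $L_Pw$ be the trace of $D^2w|_P$ with respect to $g|_P$. In linear coordinates on $P$ we have $L_P=\sum a^{ij}\p_i\p_j$. The matrix $(a^{ij})$ is positive definite, and it is continuous wherever $u$ is $C^1$.

\begin{lemma}\label{le:trace}
Suppose that \eqref{eq:gauss} holds at a point where $D^2u\ne0$. Then $\tr_gD^2u\neq0$ at that point. If this trace is positive, then $L_Pu\ge0$ there for every $P$.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, let $N$ be a $g$-unit vector that is $g$-orthogonal to $P$. Then
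\[
L_Pu=\tr_gD^2u-D^2u(N,N)\ge\tr_gD^2u-|D^2u|_g\ge0. \qedhere
\]
\end{proof}

\subsection{Flattening}
In this subsection, closures and boundaries are taken in $X$. The set $X$ of Theorem~\ref{th:cone} is the open cone over a spherical cap, so it is connected and simply connected.

\begin{lemma}\label{le:poincare}
Let $\Omega\subset X$ be open and connected, and let $f\in C^2(X)$ satisfy $df=0$ on $\p\Omega$. Then $f$ is constant on $\p U$ for each component $U$ of $X\setminus\overline\Omega$.
\end{lemma}

\begin{proof}
Let $\omega$ be the one-form equal to $df$ on $\Omega$ and to $0$ elsewhere. It is locally Lipschitz, because $df=0$ on $\p\Omega$. The gradient of a Lipschitz function vanishes almost everywhere on its zero set \cite[Lemma 7.7]{GT}. Hence $d\omega=0$ almost everywhere, and so in the sense of distributions. By the Poincar\'e lemma (which extends to such forms by mollification), $\omega=dF$ for some $F\in C^1(X)$. Now $F-f$ is constant on $\overline\Omega$, the function $F$ is constant on $\overline U$, and $\p U\subset\overline\Omega\cap\overline U$.
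\end{proof}

\begin{prop}\label{pr:flatten}
Let $u$ be as in Theorem~\ref{th:cone}, and let $\Omega$ be a component of $\{x\in W: D^2u(x)\ne0\}$. There is a homogeneous function $v\in C^1(X)$ with the following properties:
\begin{enumerate}[\upshape (i)]
\item $v=u$ on $\Omega$, and $v$ agrees with a linear function $\ell$ where $x_0\le0$;
\item $v$ is $C^2$ on $\{Dv\ne0\}$, and $D^2v=0$ on $\{Dv\ne0\}\setminus\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U$ be a component of $X\setminus\overline\Omega$. Take any smooth function $\eta:\R^{n+1}\to\R$ that vanishes near the origin. Then $f=\eta(Du)$ is $C^2$ on all of $X$. At each point of $\p\Omega$, either $Du=0$, or the point lies in $W$ and $D^2u=0$. In both cases $df=0$, so $f$ is constant on $\p U$ by Lemma~\ref{le:poincare}. The functions $\eta$ separate the points of $\R^{n+1}$. Therefore $Du$ equals a constant vector $p_U$ on the nonempty set $\p U$.

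Define $G=Du$ on $\overline\Omega$ and $G=p_U$ on each $U$, and put $v(x)=G(x)\cdot x$. The sets $\Omega$ and $U$ are cones, so $v$ is homogeneous, and $v=u$ on $\overline\Omega$ by Euler's relation. The half-space $\{x_0<0\}$ lies in a single $U$, so $v$ is linear there.

It remains to check the regularity of $v$ at a point $z\in\p\Omega$. For $x$ near $z$, let $y$ be the first point of $\overline\Omega$ on the segment from $x$ to $z$. Then
\[
G(x)=Du(y),\qquad v(x)=u(y)+Du(y)\cdot(x-y).
\]
Since $u$ is $C^1$, it follows that $G(x)\to G(z)$ and $v(x)-u(x)=o(|x-z|)$ as $x\to z$. Thus $v\in C^1(X)$ and $Dv=G$. If $G(z)\ne0$, then $z\in W$ and $D^2u(z)=0$, so that
\[
G(x)-G(z)=Du(y)-Du(z)=o(|x-z|).
\]
Hence $D^2v$ exists on $\{Dv\ne0\}$, where it equals $D^2u$ in $\Omega$ and $0$ outside $\Omega$. It is continuous on this set, because $D^2u=0$ on $\p\Omega\cap W$.
\end{proof}

\section{Rigidity in spheres}\label{se:rigidity}

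We use the Hopf lemma \cite[Lemma 3.4]{GT} in the following form. Let $B$ be an open ball, and let $(a^{ij})$ be continuous and positive definite on $\overline B$. If $w\in C^2(B)\cap C^1(\overline B)$ satisfies $\sum a^{ij}w_{ij}\ge0$ and $w<0$ in $B$, then $Dw\neq 0$ at every point of $\p B$ where $w=0$.

The next lemma is the strong maximum principle for functions with the regularity provided by Proposition~\ref{pr:flatten}. The operator $L_P$ is the one defined by $u$.

\begin{lemma}\label{le:max}
Let $v\in C^1(X)$ be homogeneous. Assume that on $\{Dv\neq0\}$ it is $C^2$ and satisfies $L_Pv\ge0$. Let $Y\subset P\cap X$ be connected and open in $P$, and let $m$ be a linear function. If $v\le m$ on $Y$, with equality somewhere, then $v=m$ on $Y$.
\end{lemma}

\begin{proof}
Otherwise there is a ball $B$ of $P$ with $\overline B\subset Y$, such that $v<m$ in $B$ and $v(z)=m(z)$ for some $z\in\p B$. The restriction of $v-m$ to $Y$ has a maximum at $z$, so its gradient vanishes there.

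We may arrange that $Dv\ne0$ in $B$. Indeed, if $m|_P\not\equiv0$, then $Dv(z)\ne0$, and we replace $B$ by a small ball tangent to it from inside at $z$. If $m|_P\equiv0$, then $x\cdot Dv=v<0$ in $B$. Thus $v-m$ is $C^2$ in $B$ and $L_P(v-m)\ge0$, which contradicts the Hopf lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cone}]
It suffices to show that $D^2u=0$ on $W$. For then each set $\{Du=p\}$ with $p\ne0$ is open and closed in $X$ and misses $\{x_0<0\}$. So it is empty, and $u=x\cdot Du=0$.

Suppose instead that $\{x\in W:D^2u\ne0\}$ has a component $\Omega$. By Lemma~\ref{le:trace}, $\tr_gD^2u$ has one sign on $\Omega$. Replacing $u$ by $-u$ if necessary, we assume that it is positive. Take $v$ and $\ell$ from Proposition~\ref{pr:flatten}. By Lemma~\ref{le:trace} again, $L_Pv\ge0$ on $\{Dv\ne0\}$ for every $P$.

Fix $q\in X$ with $q_0>0$, and consider the hyperplane
\[
P=\R q\oplus\{y: y_0=0,\ y\cdot q=0\}.
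\]
On $P$ we have $|x_0|\le (q_0/|q|)\,|x|$, so $P\setminus\{0\}\subset X$. Put
\[
P_+=P\cap\{x_0>0\},\qquad \lambda=\sup_{P_+}\frac{v-\ell}{x_0}.
\]
The quotient is invariant under dilations. It tends to $0$ as $x_0/|x|\to0$, because the $C^1$ function $v-\ell$ vanishes where $x_0\le0$. Hence $0\le\lambda<\infty$, and the supremum is attained if it is positive.

If $\lambda>0$, then Lemma~\ref{le:max} with $Y=P_+$ and $m=\ell+\lambda x_0$ shows that the quotient is identically $\lambda$. This is impossible, since it tends to $0$. So $\lambda=0$. Thus $v\le\ell$ on $P\setminus\{0\}$, with equality where $x_0\le0$. As $n\ge2$, the set $P\setminus\{0\}$ is connected, and Lemma~\ref{le:max} gives $v(q)=\ell(q)$.

Since $q$ was arbitrary, $v=\ell$ on $X$. Then $D^2u=D^2v=0$ on $\Omega$, a contradiction.
\end{proof}

We now return to the sphere. Regard $\Sp^{n+1}$ as the unit sphere of $\R^{n+1}\times\R$, and $\Sp^n$ as the unit sphere of $\R^{n+1}\times\{0\}$, with $\Sp^n_+=\{x\in\Sp^n:x_0\ge0\}$. The \emph{graph} of a function $u$ on a subset of $\Sp^n$ is the set of points
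\[
\frac{(x,u(x))}{\sqrt{1+u(x)^2}} .
\]
The corresponding projection to $\Sp^n$ is $\pi(x,t)=x/|x|$. If $u$ is extended homogeneously, its Euclidean graph is the cone over its spherical graph. At distance $r$ from the vertex, the cone has principal curvatures $0,\kappa_1/r,\dots,\kappa_n/r$, where the $\kappa_i$ are those of the spherical graph. By the Gauss equation,
\begin{equation}\label{eq:cone}
R_{\mathrm{cone}}=r^{-2}\,\bigl(R-n(n-1)\bigr).
\end{equation}

The boundary condition of \cite{HW} reads as follows.

\begin{defn}\label{de:tangent}
We say that $M$ is \emph{tangent to $\Sp^n_+$ at $\p M$ from the region enclosed by $\p M$} if there is an open set $V$ of $\Sp^n$, contained in $\Sp^n_+$, with the following properties. First, $\p M=\p V$. Second, each point of $\p M$ has a neighborhood in $M$ which is the graph of a function $u$ over a neighborhood of that point in $\overline V$, where $u$ is $C^1$ up to $\p V$ and $u=|Du|=0$ on $\p V$.
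\end{defn}

By the mean value theorem, such a function remains $C^1$ when it is extended by zero outside $V$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $Z$ be the set of points of $M\cap\overline V$ at which $M$ is tangent to $\Sp^n$. It contains $\p V$. Let $a$ be the largest number in $[0,1]$ such that $V\cap\{x_0<a\}\subset Z$. Every point of $V\cap\{x_0=a\}$ is a limit of points of $V\cap\{x_0<a\}$, and $M$ is compact. Therefore
\begin{equation}\label{eq:K}
K:=\overline V\cap\{x_0\le a\}\subset Z .
\end{equation}
Each point of $K$ has a neighborhood in $M$ which is a graph over a relatively open subset of $\overline V$. This holds by hypothesis on $\p V$, and by the inverse function theorem in $V$. Since $K$ is compact and $\pi$ is the identity on $K$, the map $\pi$ is injective on a neighborhood of $K$ in $M$. So some open neighborhood $O$ of $K$ in $M$ is the graph of a single function $u$ over a neighborhood of $K$ in $\overline V$. This function is $C^3$ at the points of $V$.

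Suppose that $a<1$. Then $u$ is defined on $\overline V\cap\{x_0<c\}$ for some $c\in(a,1)$. Extend it by zero to the cap $\Sp^n\cap\{x_0<c\}$, and then homogeneously to $X$. By \eqref{eq:cone}, the extension satisfies the hypotheses of Theorem~\ref{th:cone}, so it vanishes. Hence $V\cap\{x_0<c\}\subset Z$, contrary to the choice of $a$.

Thus $a=1$, and so $O=K=\overline V$. This set is nonempty, open and closed in the connected space $M$. Therefore $M=\overline V\subset\Sp^n_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:minoo}]
Choose coordinates so that $\p M=\Sp^n\cap\{x_0=0\}$. The inward unit conormal of $M$ is tangent to $\Sp^n$ and normal to $\p M$, so it equals $\pm\p_{x_0}$. The sign is constant because $\p M$ is connected, and we may take it to be positive. By the inverse function theorem, Definition~\ref{de:tangent} holds with $V=\Sp^n\cap\{x_0>0\}$. The preceding proof gives $M=\overline V=\Sp^n_+$.
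\end{proof}

\begin{remark}\label{re:compact}
Compactness of $M$ is used only to obtain \eqref{eq:K}, where completeness would serve as well. Some such assumption, implicit in \cite{HW}, is necessary. Indeed, attach to a thin collar of $\p\Sp^n_+$ an open strip running into the hemisphere, and bend the end of the strip as a graph $u=x_0\,\varphi(x_1/x_0)$. Since $D^2u$ has rank at most one, the resulting hypersurface has $R=n(n-1)$.
\end{remark}

\begin{remark}
The curvature hypothesis enters only through the conclusions of Lemma~\ref{le:trace}. These hold whenever the Newton tensor $HI-A$ is semidefinite, and this property passes from $M$ to its cone. So in Theorems~\ref{th:minoo} and~\ref{th:main} it is enough to assume that $HI-A$ is semidefinite at each interior point, with a sign that may vary from point to point. For $n\ge3$ this is weaker than $R\ge n(n-1)$, as the principal curvatures $(1,1,-1,0,\dots,0)$ show.
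\end{remark}

\end{document}
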